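# Near-Optimal Quantum Algorithms for Multidimensional Pattern Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $d$-dimensional Pattern Matching with Mismatches, we are given a text array with $N$ entries, a pattern array with $M$ entries, and a threshold $k\ge 0$. The task is to place the pattern inside the text with at most $k$ mismatches. For $d=1$, the quantum query complexity is $\tilde\Theta(\sqrt{(k+1)N})$. For $d=2$, it has remained open even for $k=0$: the known bounds are $\Omega(\sqrt N)$ and $\tilde O(N^{3/4})$, and a recent $\tilde O(\sqrt N)$-query algorithm [Gala and Shah; 2026] needs a witness table precomputed from the entire pattern.

We show that, for $d\le 3$ and without any preprocessing, $\tilde O(\sqrt{(k+1)N})$ queries and $\tilde O((k+1)\sqrt N)$ time suffice. The number of queries is near-optimal for all $k\le M/2$, and the time is near-optimal for exact matching. In every fixed dimension, $\tilde O(\sqrt{(k+1)N}\cdot M^{1/4})$ queries suffice. Some polynomial loss is unavoidable: for $d\ge23$, exact matching requires $N^{1/2+\Omega(1)}$ queries, and the exponent of our lower bound tends to $5/9$ as $d$ grows.

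Our algorithms do not classify multidimensional periodicities. They learn the mismatches of a few approximate occurrences and deduce those of all other occurrences without further queries.

## 1 Introduction

Searching for a small picture inside a large one is the basic multidimensional counterpart of string matching. Fix a dimension $d$. The *pattern* $P$ is an array indexed by $\mathcal P=\prod_{i=1}^d[0..m_i)$, and the *text* $T$ is an array indexed by $\prod_{i=1}^d[0..n_i)$, where $m_i\le n_i$. We write $M=\prod_i m_i$ and $N=\prod_i n_i$. The possible placements of $P$ in $T$ are the *shifts* $x\in\mathcal X=\prod_i[0..n_i-m_i]$.

> **Pattern Matching with Mismatches**
>
> **Input:** a pattern $P$, a text $T$, and an integer threshold $0\le k<M$.
>
> **Output:** an *occurrence*, that is, a shift $x$ such that $P[p]\ne T[p+x]$ holds for at most $k$ positions $p\in\mathcal P$; or a report that none exists.

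Throughout, we write $\kappa=k+1$. The notation $\tilde O(\cdot)$ hides factors polylogarithmic in $N$, which may depend on $d$.

Classically, exact matching in two dimensions takes near-linear time [Bir77, Bak78, ABF94]. Matching with mismatches has been studied since [AL91]; see [EGGS25] for recent progress. A recurring difficulty in this area is that arrays admit many more kinds of periodicity than strings do [AB98].

In the quantum setting, the case $d=1$ is well understood. Ramesh and Vinay [RV03] solved exact matching in $\tilde O(\sqrt N)$ time. Following Jin and Nogler [JN23], Kociumaka, Nogler, and Wellnitz [KNW25] reached the near-optimal bound of $\tilde O(\sqrt{\kappa N})$ queries for mismatches.

Much less is known for $d\ge2$. Montanaro [Mon17] gave fast algorithms for random inputs and for inputs satisfying injectivity and gap promises. In the worst case, one can treat slices of the arrays as letters and run a one-dimensional algorithm. For cubes with $M=\Theta(N)$, this solves exact matching with $\tilde O(N^{1-1/(2d)})$ queries, which is $\tilde O(N^{3/4})$ for $d=2$ and $\tilde O(N^{5/6})$ for $d=3$. The two-dimensional bounds reported in [Sen26, §10.33.26] leave the same gap between $N^{1/2}$ and $N^{3/4}$.

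The closest work is by Gala and Shah [GS26]. They achieve $\tilde O(\sqrt N)$ queries for $d=2$ and $k=0$, provided that a *witness table* of $P$ is supplied as an additional oracle. With the classical computation of this table, their running time is $\tilde O(M+\sqrt N)$, which is near-linear for large patterns.

**Algorithmic Contributions.** We settle the query complexity in two and three dimensions, for arrays of every shape, with or without mismatches.

**Main Theorem 1.**

1. *For $d\le3$, a quantum algorithm solves Pattern Matching with Mismatches using $\tilde O(\sqrt{\kappa N})$ queries and $\tilde O(\kappa\sqrt N)$ time.*
2. *For $d\le2$, a quantum algorithm using $\tilde O(N/M\cdot\sqrt{\kappa M})$ queries and $\tilde O(N/M\cdot\kappa\sqrt M)$ time builds a classical data structure representing all occurrences. Given a shift, the structure decides whether it is an occurrence and, if so, lists its mismatches. This takes $\tilde O(\kappa)$ time and no queries.*

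A standard argument gives a matching lower bound of $\Omega(\sqrt{\kappa N})$ queries for the first item when $k\le M/2$ (Proposition 8.1). In higher dimensions, we obtain an exponent independent of $d$.

**Main Theorem 2.** *For every fixed $d$, a quantum algorithm solves Pattern Matching with Mismatches using $\tilde O(\sqrt{\kappa N}\cdot M^{1/4})$ queries and $\tilde O(\kappa\sqrt N\cdot M^{1/4})$ time.*

One might expect Main Theorem 1 to hold in all dimensions. It fails even for a pattern that is known in advance.

**Main Theorem 3.** *For every fixed $d\ge23$, deciding whether the all-zero pattern of side $2u+1$ occurs exactly in a binary text of side $3u$ requires $\Omega\big(N^{\frac12+\frac{d-22}{18d}}\big)$ quantum queries, where $N=(3u)^d$.*

**Technical Contributions.** For strings, the mismatches of a few occurrences determine the mismatches of all the others [CKP19]. Kociumaka, Nogler, and Wellnitz [KNW24, KNW25] made this principle the basis of quantum algorithms: find an approximate occurrence that the known ones do not yet explain, learn its differences from the pattern, and repeat logarithmically many times. We use this loop as well. Its known implementations rely on one-dimensional periodicity, which we replace with three tools.

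1. We find approximate occurrences by a randomized elimination process, related to Vishkin's deterministic sampling [Vis91]. Its analysis uses the entropy method for random walks on groups [KV83].
2. We express every occurrence as a *short* alternating sum of known shifts. For this, we combine cube doubling [BS84] with two levels of sifting in the style of Sims [Sim70].
3. We show that, near an edge of the pattern, the viable shifts outside a thin frontier all see almost the same text. One verification thus serves for all of them. The resulting balance between the number and the sizes of subproblems also underlies the skyline construction of [GS26].

### 1.1 Open Questions

- What is the largest dimension in which exact matching takes $\tilde O(\sqrt N)$ queries? Our results place it between $3$ and $22$.
- How large does the optimal exponent of $N$ become as $d$ grows? Our bounds are $5/9$ and $3/4$.
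- Can the running time in Main Theorem 1 be reduced by a factor of $\sqrt\kappa$ to match the number of queries?

## 2 Technical Overview

Our central object is a *resolver* for a set $R$ of pattern positions and a set $X$ of shifts. It is a classical data structure that, given $x\in X$, either lists the mismatches of $x$ within $R$ or correctly declares that $x$ is not an occurrence. We aim to build resolvers with $\tilde O(\sqrt{\kappa|R|})$ queries, which is the price of verifying a single shift on $R$. We proceed as follows.

**Step 1: Finding an Approximate Occurrence.** Suppose that $R$ is far from the boundary of the pattern, compared to the diameter of $X$. Each position of $P$ or $T$ acts as a test, which a shift fails if it has a mismatch there. If many tests each eliminate a noticeable fraction of the candidates, we apply a random one of them, and a true occurrence is likely to survive. Otherwise, either $\tilde O(\kappa)$ candidates remain, or half of them have $\tilde O(\kappa)$ mismatches around $R$.

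**Step 2: From Approximate Occurrences to Resolvers.** If $x=g_1-g_2+\cdots+g_{2\ell+1}$, then the mismatches of $x$ follow from those of $g_1,\dots,g_{2\ell+1}$. The sum must be short, since the deduction must stay inside the pattern. We show that $O(\log N)$ calls to Step 1 provide such a sum for every occurrence.

**Step 3: Resolvers at the Boundary.** If $R$ touches $c$ facets of the pattern, we peel it in layers. The $j$-th layer has volume $O(|R|/2^{cj})$ and requires splitting $X$ into $O(2^{cj})$ cells. We show that all but $\tilde O(2^{(c-1)j})$ cells can be handled together. The layer then costs a factor of $2^{(c-1)j}\cdot2^{-cj/2}$ relative to our budget, which is affordable for $c\le2$. This covers the entire pattern if $d\le2$.

**Step 4: Assembling the Algorithms.** For $d=3$, the eight corners remain. Their layers give rise to nested cells, so we construct the resolvers in superposition, inside a recursive amplitude amplification. For larger $d$, we precompute resolvers for large boxes and check small boxes during the search.

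**The Lower Bound.** For the all-zero pattern, a one in the text rules out an orthant of shifts. In high dimensions, orthants can express the constraints of Element Distinctness. Moreover, the same orthant arises from many text positions, so each constraint is expensive to find.

## 3 Preliminaries

**Boxes and Mismatches.** A *box* is a nonempty product of $d$ integer intervals. The *width* of a box in coordinate $i$ is the length of its $i$-th side minus one. Following [CKP19], we define the *mismatch information* of a shift $x$ on $R\subseteq\mathcal P$ as
$$\mathrm{MI}(x,R)=\{(p,P[p],T[p+x]) : p\in R,\ P[p]\ne T[p+x]\}.$$
The next lemma is the propagation argument of [CKP19, KNW25], stated for a single path.

**Lemma 3.1 (Chains).** *Let $g_1,\dots,g_{2\ell+1}$ be shifts such that $x=g_1-g_2+\cdots+g_{2\ell+1}$ is a shift. Set $o_1=0$ and $o_{2i}=o_{2i+1}=\sum_{a=1}^{i}(g_{2a-1}-g_{2a})$. Suppose that $R+o_i\subseteq\mathcal P$ for all $i$, and write $S_i=\mathrm{MI}(g_i,R+o_i)$.*

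*(a) From the shifts $g_i$ and the sets $S_i$, one can compute $\mathrm{MI}(x,R)$ in near-linear time without queries.*

*(b) We have $|\mathrm{MI}(x,R)|\ge|S_1|-\sum_{i\ge2}|S_i|$.*

*Proof.* For $p\in R$, let the $i$-th *link* join the pattern position $p+o_i$ with the text position $p+o_i+g_i$. Links $2i-1$ and $2i$ share their text position, and links $2i$ and $2i+1$ share their pattern position. Hence, the links form a walk from position $p$ of $P$ to position $p+x$ of $T$. The set $S_i$ records precisely those $i$-th links that join different symbols, along with both symbols.

If no link of the walk is recorded, then $P[p]=T[p+x]$. Otherwise, the first recorded link reveals $P[p]$ and the last one reveals $T[p+x]$. Sorting the records by $(p,i)$ proves (a). If only the first link is recorded, then $P[p]\ne T[p+x]$, which proves (b). ∎

**The Quantum Model.** We access $P$ and $T$ through standard quantum oracles, and symbols occupy $O(\log N)$ bits. Time counts queries, elementary gates, and quantum random-access gates, as in [JN23, KNW25]. We assume $N\ge2$.

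All algorithms succeed *with high probability* (w.h.p.), meaning that their error can be made $N^{-a}$ for any constant $a$. When polynomially many subroutines run sequentially, we therefore assume that they all succeed. Section 7 runs subroutines in superposition and accounts for errors explicitly.

**Fact 3.2 ([BBHT98, BHMT02]).** *Consider a predicate marking some elements of a universe of size $V$, and an integer $h\ge1$. W.h.p., one can*

*(a) sample a uniformly random marked element, or report that none exists, with $\tilde O(\sqrt V)$ evaluations;*

*(b) list $h$ distinct marked elements, or all of them if there are fewer, with $\tilde O(\sqrt{hV})$ evaluations;*

*(c) distinguish at most $h$ marked elements from more than $2h$ with $\tilde O(1+\sqrt{V/h})$ evaluations.*

*The additional time is $\tilde O(1)$ per evaluation.*

We say that a procedure has **cost $b$** if it uses $\tilde O(b\sqrt\kappa)$ queries and $\tilde O(b\kappa)$ time.

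**Resolvers and Regular Pairs.** We now define the data structures that we build, and the inputs for which we build them.

**Definition 3.3.** A *resolver* for $(R,X)$, where $R\subseteq\mathcal P$ and $X\subseteq\mathcal X$, is a deterministic classical data structure. Given $x\in X$, in $\tilde O(\kappa)$ time and without queries, it either returns $\mathrm{MI}(x,R)$ or *rejects*. It never rejects an occurrence, and it always rejects if $|\mathrm{MI}(x,R)|>k$.

Resolvers for $\tilde O(1)$ disjoint regions combine into a resolver for their union: we merge the answers, and reject if any of them rejects or if there are more than $k$ mismatches in total. A resolver for $(\mathcal P,X)$ accepts exactly the occurrences in $X$.

We fix the parameters
$$L=\lceil\log_2N\rceil,\qquad t=4L,\qquad \mu=(L+1)^2,\qquad \lambda_c=2^c\lambda,$$
where $\lambda$ is the least power of two with $\lambda\ge\mu+t$.

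**Definition 3.4.** Let $R=\prod_iI_i\subseteq\mathcal P$ be a box, and let $X\subseteq\mathcal X$ be a box with widths $w_1,\dots,w_d$. The pair $(R,X)$ is *$c$-regular* if $\lambda_cw_i\le|I_i|$ for all $i$ and there is a set $J$ of at most $c$ coordinates such that:

- each $i\in J$ is *anchored*: $I_i$ equals $[0..s_i)$ or $[m_i-s_i..m_i)$ for a power of two $s_i\le m_i/2$;
- each $i\notin J$ is *free*: $I_i+[-\lambda_cw_i..\lambda_cw_i]\subseteq[0..m_i)$.

A coordinate with $w_i=0$ can always be declared free. When $X$ is understood, we write $R^{+a}=R+\prod_i[-aw_i..aw_i]$. For a $0$-regular pair, we have $R^{+\lambda}\subseteq\mathcal P$, $|R^{+\lambda}|\le3^d|R|$, and $|X|\le|R|$.

## 4 Step 1: Finding an Approximate Occurrence

Set $\varepsilon=1/(16t)$, $\rho=4L/\varepsilon$, and $h=8\kappa\rho=\tilde O(\kappa)$. The goal of this section is the following lemma.

**Lemma 4.1.** *Let $(R,X)$ be $0$-regular, and let $E\subseteq X$ be a set whose membership can be tested in $\tilde O(1)$ time. At cost $\sqrt{|R|}$, one can either find a shift $x\in E$ with $|\mathrm{MI}(x,R^{+\mu})|\le h$, together with this mismatch information, or correctly report that $E$ contains no occurrence.*

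Write $A=R^{+\lambda}$. We consider two kinds of *tests*.

- For $p\in A$, a shift $x$ *fails* the pattern test $p$ if $P[p]\ne T[p+x]$.
- For $q\in A+X$, a shift $x$ *fails* the text test $q$ if $q-x\in A$ and $P[q-x]\ne T[q]$.

There are $O(|R|)$ tests, and an occurrence fails at most $2k$ of them. For a nonempty set $C\subseteq X$, a test is *heavy* if at least $\varepsilon|C|$ elements of $C$ fail it, and *light* otherwise.

### 4.1 Few Heavy Tests Imply Few Mismatches

**Lemma 4.2.** *If $|C|\ge h/\varepsilon$ and at most $h$ tests are heavy, then at least half of the shifts $x\in C$ satisfy $|\mathrm{MI}(x,R^{+\mu})|\le h$.*

*Proof.* Let $\xi,\xi_1,\xi_2,\dots$ be independent and uniform in $C$, and set $Z_i=\sum_{a=1}^i(\xi_{2a-1}-\xi_{2a})$. We first find a time at which this random walk is insensitive to a typical shift.

**Claim 4.3.** *There is an $i\in[0..t)$ such that, for at least half of the shifts $x\in C$, the total variation distance between $Z_i+x$ and $Z_i+\xi$ is at most $1/2$.*

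*Proof.* Let $\mathsf H$ denote entropy in nats. The variable $Z_t$ takes at most $\prod_j(2tw_j+1)\le|A|\le N$ values, so $\mathsf H(Z_t)\le L$. Adding an independent variable cannot decrease entropy, so $\mathsf H(Z_i+\xi)\le\mathsf H(Z_{i+1})$. By telescoping, some $i<t$ satisfies
$$\mathsf H(Z_i+\xi)-\mathsf H(Z_i)\le L/t=1/4.$$
The left-hand side is the mutual information of $\xi$ and $Z_i+\xi$. It therefore equals the average, over $x\in C$, of the divergence $\mathrm{KL}(Z_i+x\,\|\,Z_i+\xi)$. By Markov's inequality, this divergence is at most $1/2$ for at least half of the shifts. For those shifts, Pinsker's inequality bounds the total variation distance by $1/2$. ◁

Fix such an $i$ and such a shift $x$.

**Claim 4.4.** *If $p\in R^{+\mu}$ and both the pattern test $p$ and the text test $p+x$ are light, then $P[p]=T[p+x]$.*

*Proof.* Consider a walk that alternates between the pattern and the text. Each step draws a fresh uniform element of $C$, adding it when leaving the pattern and subtracting it when leaving the text. We run one walk for $2i+1$ steps from the pattern position $p$, and another for $2i$ steps from the text position $p+x$.

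Every pattern position reachable by these walks differs from $p$ by a sum of at most $i$ differences of elements of $X$. It thus lies in $R^{+(\mu+t)}\subseteq A$. Consequently, every visited position is a test, and a step changes the symbol exactly when the drawn shift fails the current test.

Given the past, a step from a light position changes the symbol with probability at most $\varepsilon$. Its destination is uniform among $|C|$ positions, so it is heavy with probability at most $h/|C|\le\varepsilon$. Both walks start at light positions, and a union bound yields
$$\Pr[T[p+Z_i+\xi]=P[p]]\ge1-(4i+2)\varepsilon,\qquad \Pr[T[p+Z_i+x]=T[p+x]]\ge1-4i\varepsilon.$$
By Claim 4.3, the first inequality implies $\Pr[T[p+Z_i+x]=P[p]]\ge1/2-(4i+2)\varepsilon$. Since $(8i+2)\varepsilon<1/2$, some value of $Z_i$ satisfies $P[p]=T[p+Z_i+x]=T[p+x]$. ◁

We can thus charge each mismatch $p\in R^{+\mu}$ of $x$ to a heavy test, namely the pattern test $p$ or the text test $p+x$. No test is charged twice, so there are at most $h$ mismatches. ∎

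### 4.2 The Elimination Procedure

*Proof of Lemma 4.1.* A *trial* maintains a list of selected tests, initially empty. Let $C$ denote the set of shifts in $E$ that pass all selected tests. The trial repeats the following steps.

1. List up to $h/\varepsilon+1$ elements of $C$. If $|C|\le h/\varepsilon$, the trial ends as follows. For each $x\in C$, apply Fact 3.2(c) with parameter $\kappa$ to the mismatches of $x$ in $R^{+\mu}$. If some $x$ is reported to have few mismatches, it has at most $2\kappa\le h$; list them and return $x$. Otherwise, fail. (This way of filtering a short list is from [KNW25].)
2. Draw $\Theta(L/\varepsilon)$ independent uniform samples from $C$. Let $\Gamma$ be the set of tests failed by at least an $\varepsilon/2$ fraction of the samples. List up to $h+1$ elements of $\Gamma$.
3. If $h+1$ tests were listed, select one of them uniformly at random and go back to step 1.
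4. Otherwise, sample a uniform $x\in C$ and list up to $h+1$ of its mismatches in $R^{+\mu}$. Return $x$ if there are at most $h$, and fail otherwise.

By Chernoff and union bounds, w.h.p. the set $\Gamma$ contains all heavy tests, and each test in $\Gamma$ is failed by at least $\varepsilon|C|/4$ shifts in $C$. Since $N(1-\varepsilon/4)^\rho\le Ne^{-L}<1$, a trial selects at most $\rho$ tests.

Any returned shift meets the requirements. Suppose that $E$ contains an occurrence $x^*$. Each selected test eliminates $x^*$ with probability at most $2k/(h+1)$, so $x^*$ is ever eliminated with probability at most $2k\rho/h\le1/4$. If $x^*$ survives, the trial cannot fail in step 1. If the trial reaches step 4, then Lemma 4.2 applies, and the trial fails with probability at most $1/2$.

A trial therefore succeeds with probability at least $1/4$. We run $O(\log N)$ trials and report that $E$ contains no occurrence if they all fail.

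Membership in $C$ or $\Gamma$ can be tested with $\tilde O(1)$ queries and time. Hence, each sampling or listing operation takes $\tilde O(\sqrt{\kappa|R|})$ queries and time. The gap tests in step 1 take
$$\tilde O\big(\min(\kappa,|R|)\cdot(1+\sqrt{|R|/\kappa})\big)=\tilde O(\sqrt{\kappa|R|})$$
in total. There are $\tilde O(1)$ rounds overall, which gives the claimed cost. ∎

## 5 Step 2: From Approximate Occurrences to Resolvers

In this section, we build resolvers for boxes that are far from the boundary.

**Lemma 5.1.** *A resolver for a $0$-regular pair $(R,X)$ can be constructed at cost $\sqrt{|R|}$.*

*Proof.* Apply Lemma 4.1 with $E=X$. If it reports that there is no occurrence, the resolver rejects every shift. Otherwise, let $g_0$ be the returned shift. We maintain a set $G$ of shifts, initially $\{g_0\}$, and store $\mathrm{MI}(g,R^{+\mu})$ for each $g\in G$. A *word* is a formal sum of terms $\pm(g-g_0)$ with $g\in G$, and its *length* is the number of terms. Our aim is to express $x-g_0$ as a short word for every occurrence $x\in X$.

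**Keys and tables.** A table indexed by $X$ would be too large, so we use two tables of size $B=\lceil|R^{+\lambda}|^{1/2}\rceil=O(\sqrt{|R|})$. Define the linear map
$$\varphi(z)=\sum_{i=1}^d z_i\prod_{j<i}(2\lambda w_j+1).$$
On the box $W=\prod_i[-\lambda w_i..\lambda w_i]$, this map is injective and satisfies $|\varphi(z)|<|W|\le B^2$. Therefore,
$$z\in W\ \text{ and }\ \varphi(z)\equiv0 \pmod{B^2}\quad\text{imply}\quad z=0.\tag{1}$$
The *first key* of $z\in\mathbb Z^d$ is $\varphi(z)\bmod B$. If the first key is zero, then the *second key* of $z$ is $(\varphi(z)/B)\bmod B$. Both keys are additive modulo $B$.

We maintain two lists $U_1,U_2$ of words, initially empty. All words in $U_2$ have first key zero. Table $j$ stores, for each residue modulo $B$, a combination of the words in $U_j$ with coefficients in $\{-1,0,1\}$ whose $j$-th key is that residue, if such a combination exists. Dynamic programming over $U_j$ builds the table in $\tilde O(B)$ time whenever $|U_j|\le L$.

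**Sifting.** To *sift* a shift $x\in X$, we look up the first key of $x-g_0$ in Table 1 and obtain a word $\omega_1$. We then look up the second key of $x-g_0-\omega_1$ in Table 2 and obtain a word $\omega_2$. Sifting *fails at level $j$* if the entry of Table $j$ is missing.

**Construction.** Let $E$ be the set of shifts in $X$ for which sifting fails, and apply Lemma 4.1. If it reports that $E$ contains no occurrence, we stop. Otherwise, we add the returned shift $x$ to $G$ and extend one list.

- If $x$ fails at level 1, we append the word $x-g_0$ to $U_1$.
- If $x$ fails at level 2, we append the word $(x-g_0)-\omega_1$ to $U_2$.

We then rebuild the tables and repeat.

**Claim 5.2.** *At all times, $|U_1|,|U_2|\le L$. If sifting succeeds for $x$, then $x=g_0+\omega_1+\omega_2$, and the word $\omega_1+\omega_2$ has length less than $\mu$.*

*Proof.* The $j$-th key of a word appended to $U_j$ is not a difference of two subset sums of the earlier keys. By induction, all $2^{|U_j|}$ subset sums of the keys are distinct modulo $B$. Hence, $|U_j|\le\log_2B\le L$.

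Words in $U_1$ have length 1, and words in $U_2$ have length at most $L+1$. Thus, $\omega_1+\omega_2$ has length at most $L+L(L+1)=\mu-1$. The vector $z=x-g_0-\omega_1-\omega_2$ is then a sum of at most $\mu\le\lambda$ differences of elements of $X$, so $z\in W$. Both its keys vanish, and (1) gives $z=0$. ◁

The construction therefore makes at most $2L+2$ calls to Lemma 4.1, and sifting takes $\tilde O(1)$ time. The total cost is $\sqrt{|R|}$.

**Answering.** Given $x\in X$, the resolver sifts $x$ and rejects if this fails. By the stopping rule, no occurrence is rejected in this way. Otherwise, it turns $\omega_1+\omega_2$ into a chain: a term $+(g-g_0)$ contributes the pair $(g,g_0)$, a term $-(g-g_0)$ contributes the pair $(g_0,g)$, and the chain ends with $g_0$.

By Claim 5.2, the alternating sum of this chain is $x$, and all its offsets satisfy $R+o_i\subseteq R^{+\mu}$. Lemma 3.1(a) thus computes $\mathrm{MI}(x,R)$ from the stored information in $\tilde O(\mu h)=\tilde O(\kappa)$ time. The resolver returns this set, or rejects if it has more than $k$ elements. ∎

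## 6 Step 3: Resolvers at the Boundary

We now extend Lemma 5.1 to boxes that touch up to two facets of the pattern.

**Lemma 6.1.** *For $c\le2$, a resolver for a $c$-regular pair $(R,X)$ can be constructed at cost $\sqrt{|R|}$.*

### 6.1 Peeling a Box into Layers

Let $(R,X)$ be $c$-regular with $|J|=c\ge1$; in this subsection, we also allow $c=3$. Reflecting both arrays in some coordinates, we may assume that $I_i=[0..s_i)$ for all $i\in J$. Set $D=\log_2\min_{i\in J}s_i$. For $j\in[0..D]$ and $i\in J$, define
$$K_j=\prod_{i\in J}[0..s_i/2^j),\qquad u_{i,j}=\max\big(1,\ s_i/(2^j\lambda_c)\big),$$
and set $K_{D+1}=\varnothing$. Write $R=K_0\times F$, and let $F^+$ be $F$ extended by $2w_i$ in both directions of each free coordinate $i$. The *$j$-th layer* is $(K_j\setminus K_{j+1})\times F^+$.

**Lemma 6.2.** *The $j$-th layer splits into fewer than $2^c$ boxes of volume $O(|R|/2^{cj})$. Each of them forms a $(c-1)$-regular pair with every box $X'\subseteq X$ whose side in each coordinate $i\in J$ has length at most $u_{i,j}$.*

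*Proof.* The volume bound follows from $|F^+|=O(|F|)$. Free coordinates remain free because $\lambda_{c-1}+2\le\lambda_c$. For $i\in J$, the width $w'_i$ of $X'$ satisfies $\lambda_{c-1}w_i'\le a_i$, where $a_i=s_i/2^{j+1}$.

If $j<D$, we cut each side of $K_j$ into $[0..a_i)$ and $[a_i..2a_i)$. Every resulting box other than $K_{j+1}$ uses an interval of the second kind. The corresponding coordinate is free because $3a_i\le m_i$, so at most $c-1$ coordinates remain anchored.

If $j=D$, the layer is a single box. Some $i\in J$ has $s_i=2^D$ and hence $w_i'=0$, so this coordinate is free. ∎

### 6.2 Handling Most Shifts with One Verification

*Proof of Lemma 6.1.* We use induction on $c$, with Lemma 5.1 as the base case. We may assume $|J|=c$, since the pair is $(c-1)$-regular otherwise.

For $j\in[0..D]$, we partition $X$ into *$j$-cells*. The *index* of the $j$-cell containing $x$ is
$$\big(\lfloor(x_i-x_i^{\min})/u_{i,j}\rfloor\big)_{i\in J},$$
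where $x^{\min}$ is the least corner of $X$. As $w_i\le s_i/\lambda_c$, all entries of an index lie in $[0..2^j]$. Each $j$-cell splits into at most $2^c$ cells of the next level. Two $j$-cells lie on the same *diagonal* if their indices differ by a multiple of $(1,\dots,1)$. There are $O(2^{(c-1)j})$ diagonals.

**Construction.** We proceed in stages $j=0,\dots,D$, and stage $j$ processes a set of *open* $j$-cells. In stage 0, all cells are open. We maintain the invariant that each open $j$-cell has a resolver for the region
$$O_j=(K_0\setminus K_j)\times F^+,$$
which is the union of the earlier layers. A *survivor* is a shift in an open cell that this resolver does not reject. For a survivor $x$, the set $\mathrm{MI}(x,O_j)$ is available and has size at most $k$. Stage $j$ consists of the following steps.

1. Search each open cell for a survivor, and *discard* the cells that have none.
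2. On each diagonal, *keep* the first $\lambda_c+1$ remaining cells in the order of increasing indices, and *close* the others. For a shift $x$ in a closed cell, let $x'$ denote the survivor found in the first remaining cell of its diagonal.
3. If some cell is closed, fix a survivor $y$ in a closed cell, and list up to $7k+1$ elements of $\mathrm{MI}(y,K_j\times F)$.
4. For each kept cell, construct a resolver for the $j$-th layer, using Lemma 6.2 and the induction hypothesis. The subcells of the kept cells are open in the next stage.

The single verification in step 3 takes care of all closed cells.

**Claim 6.3.** *Given a survivor $x$ in a cell closed in stage $j$, we can compute $\mathrm{MI}(x,K_j\times F)$ or conclude that $x$ is not an occurrence. This takes $\tilde O(\kappa)$ time and no queries.*

*Proof.* Set $v_x=x-x'$ and $v_y=y-y'$. In each coordinate $i\in J$, the cell index of $x$ exceeds that of $x'$ by at least $\lambda_c+1$. Hence,
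$$s_i/2^j\le\lambda_cu_{i,j}<(v_x)_i\le w_i,$$
and the same holds for $v_y$.

Take $p\in K_j\times F$, and consider the positions $p+v_x$, $p+v_y$, and $p+v_x+v_y$. In each coordinate $i\in J$, they lie in $[s_i/2^j..3w_i)\subseteq[s_i/2^j..s_i)$. In each free coordinate $i$, they are within distance $2w_i$ of $p$. Thus, all three belong to $O_j$.

We apply Lemma 3.1 to the region $K_j\times F$ and the chain
$$(y,\ y',\ x,\ x',\ y',\ y,\ x').$$
Its alternating sum is $x$, and its offsets are
$$0,\quad v_y,\quad v_y,\quad v_x+v_y,\quad v_x+v_y,\quad v_x,\quad v_x.$$
All shifts in the chain are survivors, and the last six translates of $K_j\times F$ lie in $O_j$. The sets $S_2,\dots,S_7$ are therefore available, and each has size at most $k$.

If step 3 found $7k+1$ mismatches, then Lemma 3.1(b) shows that $x$ has more than $k$ mismatches. Otherwise, step 3 found all of $S_1$, and Lemma 3.1(a) computes $\mathrm{MI}(x,K_j\times F)$. ◁

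**Answering.** Given $x\in X$, we follow its cells through the stages, and we reject as soon as $x$ is not a survivor. This covers the discarded cells. If the cell of $x$ is closed in stage $j$, we combine $\mathrm{MI}(x,O_j)$ with Claim 6.3, noting that $R\subseteq O_j\cup(K_j\times F)$. If its cells are kept in all stages, then the layers cover $R$. In either case, we restrict the information to $R$ and reject if more than $k$ mismatches remain. This takes $\tilde O(\kappa)$ time.

**Cost.** Stage $j$ keeps $\tilde O(2^{(c-1)j})$ cells, and the same bound follows for the number of open cells. A $j$-cell contains at most $|R|/2^{cj}$ shifts, and testing whether a shift is a survivor takes $\tilde O(\kappa)$ time and no queries. Hence, steps 1 and 4 have cost $\sqrt{|R|/2^{cj}}$ per cell, and step 3 has this cost once. The cost of stage $j$ is
$$2^{(c-1)j}\sqrt{|R|/2^{cj}}=2^{(c/2-1)j}\sqrt{|R|}\le\sqrt{|R|},$$
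because $c\le2$. There are $O(\log N)$ stages. ∎

## 7 Step 4: Assembling the Algorithms

### 7.1 Searching through Nested Grids

Let $u_1,\dots,u_d$ be powers of two with $u_i\le n_i$. The *grid* with these sides partitions $\mathcal X$ into cells according to $(\lfloor x_i/u_i\rfloor)_i$, and its *volume* is $\prod_iu_i$. The next lemma adapts the recursive amplitude amplification of Aaronson and Ambainis [AA05].

**Lemma 7.1.** *Let $R_1,\dots,R_r$ be a partition of $\mathcal P$ with $r=\tilde O(1)$. Let $\mathcal G_1,\dots,\mathcal G_r$ be grids with volumes $V_1,\dots,V_r$, each equal to or refining the previous one. Suppose that, for every $j$ and every cell $X$ of $\mathcal G_j$, a resolver for $(R_j,X)$ can be constructed at cost $b_j$. Then Pattern Matching with Mismatches can be solved at cost $\sqrt N+\sum_jb_j\sqrt{N/V_j}$.*

*Proof.* Pad $\mathcal X$ with dummy shifts so that its $i$-th side has length $2^{\lceil\log_2n_i\rceil}$. By halving one coordinate at a time, we obtain a complete binary tree whose leaves are the shifts and whose levels include all the grids. Its depth $\Delta$ satisfies $2^\Delta\le2^dN$, and the level of $\mathcal G_j$ has $O(N/V_j)$ nodes. We attach each resolver construction to the node representing its cell.

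Fix a *filter*, that is, a predicate on shifts computable in $\tilde O(1)$ time, and call a leaf *marked* if it is an occurrence that passes the filter. We first assume that at most one leaf is marked.

**The schedule.** Let $\theta=1/(4\Delta)$ and $f(p)=p(3-4p)^2$. One round of amplitude amplification runs a procedure or its inverse three times and changes its acceptance probability from $p$ to $f(p)$ [BHMT02]. Set $p_\Delta=1$. For $a=\Delta-1,\dots,0$, call depth $a$ *amplifying* if $p_{a+1}/2<\theta$. Set $p_a=f(p_{a+1}/2)$ in this case, and $p_a=p_{a+1}/2$ otherwise. Since $f(p)\ge4p$ for $p\le1/4$, we have $\theta\le p_a\le1$ for all $a$.

**The recursion.** For a node $v$, the procedure $\mathcal A_v$ receives the resolvers of the proper ancestors of $v$, and it starts by constructing those attached to $v$.

- If $v$ is a leaf, $\mathcal A_v$ uses the resolvers and the filter to accept exactly if $v$ is marked. Dummy leaves reject.
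- Otherwise, $\mathcal A_v$ runs the procedure of a uniformly random child. If the depth of $v$ is amplifying, one round of amplitude amplification is applied to this entire computation.

All measurements are deferred, and the resolvers are only read after they have been constructed.

**Correctness.** Let $\delta$ bound the probability that a construction at a given node fails. For a node $v$ at depth $a$, its *ideal* acceptance probability is $p_a$ if its subtree contains the marked leaf, and $0$ otherwise. Let $\delta_a$ be the largest deviation from the ideal value, over all nodes at depth $a$ and all choices of correct resolvers for their proper ancestors.

We have $\delta_\Delta\le\delta$. As the resolvers of $v$ are only read, the acceptance probability before amplification is the same as if they were measured. Since $f(0)=0$ and $f$ is $9$-Lipschitz on $[0,1]$, we obtain $\delta_a\le9(\delta_{a+1}+\delta)$. Thus, $\delta_0\le18^\Delta\delta$, which we can make smaller than any prescribed inverse polynomial in $N$. The root then accepts with probability at least $\theta/2$ if one leaf is marked, and with probability at most $\delta_0$ if none is.

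**Cost.** For $a<\Delta$, let $\alpha$ be the number of amplifying depths in $[0..a]$. Then
$$1\ge p_0\ge p_{a+1}\cdot2^{-(a+1)}\cdot9^\alpha(1-4\theta/3)^{2\Delta}=\Omega(9^\alpha2^{-a}/\Delta).$$
Hence, the work at depth $a$ is executed $3^\alpha=O(\sqrt{2^a\Delta})$ times, and the work at the leaves is executed $O(\sqrt{2^\Delta\Delta})$ times. Each construction uses workspace within its time bound, so the reflections fit into the same budget. This gives the claimed cost.

**Removing the assumption.** We add a random linear hash condition to the filter. By [VV86], it retains exactly one element of any nonempty set of leaves with probability $\Omega(1/\Delta)$. Therefore, $\tilde O(1)$ repetitions decide w.h.p. whether an occurrence passes the original filter. Fixing the bits of the shift one at a time finds an occurrence. ∎

### 7.2 Proofs of the Upper Bounds

We cut each side $[0..m_i)$ of the pattern as follows.

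- If $m_i<8$, we cut it into singletons and set $s_i=1$.
- Otherwise, let $s_i$ be the largest power of two with $s_i\le m_i/4$. We use the *end intervals* $[0..s_i)$ and $[m_i-s_i..m_i)$ and the *middle interval* $[s_i..m_i-s_i)$.

In both cases, $s_i>m_i/8$. The products of these intervals partition $\mathcal P$ into $O(1)$ *basic boxes*. The *basic grid* has sides $\max(1,s_i/\lambda_3)$ and volume $\tilde\Omega(M)$.

Every cell $X$ of the basic grid has widths satisfying $\lambda_3w_i\le s_i$, with $w_i=0$ if $m_i<8$. Consequently, a basic box that uses $c\le3$ end intervals forms a $c$-regular pair with $X$.

*Proof of Main Theorem 1.* For $d\le2$, Lemma 6.1 applies to all basic boxes. It provides a resolver for $(\mathcal P,X)$ at cost $\sqrt M$ for each cell $X$ of the basic grid. Constructing all $\tilde O(N/M)$ of these resolvers proves the second item. Lemma 7.1 with the basic grid proves the first.

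For $d=3$, we again assign the basic grid to all basic boxes with at most two end intervals. Any remaining basic boxes are the eight corners, and we split each of them into layers as in Section 6.1. Here, there are no free coordinates, so the layers partition the corner.

We assign to the $j$-th layer the grid with sides $\max(1,s_i/(2^j\lambda_3))$. These grids are the same for all corners, the first is the basic grid, and each refines the previous one. The $j$-th grid has volume $\tilde\Omega(M/8^j)$. By Lemmas 6.2 and 6.1, a resolver for the $j$-th layer and one cell of this grid has cost $\sqrt{M/8^j}$. Every term in Lemma 7.1 is thus $\tilde O(\sqrt N)$. ∎

*Proof of Main Theorem 2.* We further cut each end interval $[0..s_i)$ into $\{0\},[1..2),[2..4),\dots,[s_i/2..s_i)$, and we cut the opposite end symmetrically. This partitions $\mathcal P$ into $O(\log^dN)$ boxes.

For such a box $R=\prod_iI_i$, consider the grid with sides $\max(1,\min(|I_i|,s_i)/\lambda_3)$. It refines the basic grid and has volume $\tilde\Omega(|R|)$. Each of its cells forms a $0$-regular pair with $R$: in every coordinate, either the cell has width zero, or $I_i$ has at least $\min(|I_i|,s_i)$ pattern positions on both sides.

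We distinguish two cases.

- If $|R|\ge\sqrt M$, we assign the basic grid to $R$. A basic cell consists of $\tilde O(M/|R|)$ cells of the finer grid, and we apply Lemma 5.1 to each. The cost is $M/\sqrt{|R|}\le M^{3/4}$ per basic cell.
- If $|R|<\sqrt M$, we assign the grid of single shifts to $R$. Listing up to $k+1$ mismatches gives a resolver for one shift at cost $M^{1/4}$.

Lemma 7.1 yields the total cost $M^{3/4}\sqrt{N/M}+M^{1/4}\sqrt N=O(M^{1/4}\sqrt N)$. ∎

## 8 Lower Bounds

We write $Q(f)$ for the bounded-error quantum query complexity of a function $f$.

### 8.1 Optimality in Low Dimensions

The following bound is known for strings [JN23]. We include a proof for arbitrary shapes.

**Proposition 8.1.** *For all side lengths and all $k\le M/2$, Pattern Matching with Mismatches over an alphabet of size $M+1$ requires $\Omega(\sqrt{\kappa N})$ quantum queries.*

*Proof.* Let $P$ consist of distinct symbols. Tile a corner of $T$ with $b=\prod_i\lfloor n_i/m_i\rfloor=\Omega(N/M)$ copies of $P$, and fill the rest with a new symbol $\#$. Given $b$ blocks of $M$ bits, overwrite an entry of a copy with $\#$ whenever its bit is 1.

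A shift that is not aligned with the tiling has $M>k$ mismatches. Hence, an occurrence exists exactly if some block has at most $k$ ones. Testing one block requires $\Omega(\sqrt{\kappa(M-k)})$ queries [BBC+01]. The OR of $b$ independent instances requires $\Omega(\sqrt b)$ times as many [HLŠ07, LMR+11]. ∎

### 8.2 A Polynomial Barrier in High Dimensions

We use two known results.

**Theorem 8.2 ([AS04, Amb05]).** *Deciding whether $\nu$ given elements of an alphabet of size at least $\nu$ are pairwise distinct requires $\Omega(\nu^{2/3})$ quantum queries.*

A *bucket* of size $b$ over an alphabet $\Sigma$ is an array of $b$ entries, of which exactly one holds an element of $\Sigma$ and all others are blank. That element is the *value* of the bucket.

**Theorem 8.3 ([BHK+19]; with [LMR+11]).** *For every $f:\Sigma^\nu\to\{0,1\}$, evaluating $f$ on the values of $\nu$ buckets of size $b$ requires $\Omega(Q(f)\sqrt b)$ quantum queries to their entries.*

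This is the composition theorem for the inner function pSEARCH from [BHK+19], combined with the tightness of the adversary bound.

*Proof of Main Theorem 3.* The shifts form the box $[0..u)^d$. A one at text position $q$ rules out exactly the shifts $x$ with $x_i\le q_i\le x_i+2u$ for all $i$. For $a\in[0..u)$, the condition in coordinate $i$ reads as follows.

| Coordinate $q_i$ | Condition on $x_i$ |
|---|---|
| $a$ | $x_i\le a$ |
| $u+a$ | none |
| $2u+a$ | $x_i\ge a$ |

In the middle case, we call the coordinate *neutral* with *address* $a$. We specify a one by its conditions and by the addresses of its neutral coordinates.

Let $g=\lfloor(d+1)/3\rfloor$ and $r=d-2g\ge g-1$. We write shifts as $(\alpha,\beta,y)$, where $\alpha,\beta\in[0..u)^g$ and $y\in[0..u)^r$. Choose $\sigma$ to maximize the size of
$$\Lambda=\Big\{\gamma\in[0..u)^g:\sum_i\gamma_i=\sigma\Big\}.$$
Then $u^{g-1}/g\le|\Lambda|\le u^{g-1}\le u^r$. Moreover, $\Lambda$ is an antichain in the coordinatewise order.

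We reduce from Element Distinctness on $|\Lambda|$ buckets, one for each $\gamma\in\Lambda$. The entries of a bucket are indexed by $[0..u)^{g+r-1}$. Bucket $\gamma$ holds its value $e(\gamma)\in[0..u)^r$ at index $\pi(\gamma)$. The text consists of zeros, except for the following ones.

1. For each $\gamma\in[0..u)^g$ with coordinate sum below $\sigma$, there is a one with conditions $\alpha\le\gamma$ and a one with conditions $\beta\le\gamma$. For each $\gamma$ with sum above $\sigma$, there is a one with conditions $\alpha\ge\gamma$ and a one with conditions $\beta\ge\gamma$. All addresses are zero.
2. For each $\gamma\in\Lambda$, there is a one with conditions $\alpha\le\gamma$ and $\beta\le\gamma$. All addresses are zero.
3. For each $\gamma\in\Lambda$ and $j\in[1..r]$, there are up to four ones. Each combines either $\alpha\le\gamma$ or $\beta\le\gamma$ with either $y_j\le e(\gamma)_j-1$ or $y_j\ge e(\gamma)_j+1$. A one is omitted if its bound on $y_j$ is outside $[0..u)$. The addresses of the $g+r-1$ neutral coordinates are given by $\pi(\gamma)$.

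**Claim 8.4.** *The pattern occurs if and only if two buckets have the same value.*

*Proof.* The first group rules out exactly the shifts with $\alpha\notin\Lambda$ or $\beta\notin\Lambda$. For the remaining shifts and $\gamma\in\Lambda$, the condition $\alpha\le\gamma$ is equivalent to $\alpha=\gamma$, and likewise for $\beta$. Among these shifts, the second group therefore rules out those with $\alpha=\beta$, and the third group rules out those with $y\ne e(\alpha)$ or $y\ne e(\beta)$. The occurrences are thus the shifts with distinct $\alpha,\beta\in\Lambda$ and $e(\alpha)=y=e(\beta)$. ◁

**Claim 8.5.** *A query to the text can be simulated with $O(1)$ queries to the buckets.*

*Proof.* The first two groups do not depend on the buckets. A position that can belong to the third group determines $\gamma$, the coordinate $j$, the condition on $y_j$, and a tuple $\pi$ of addresses. It holds a one exactly if entry $\pi$ of bucket $\gamma$ is not blank and its value produces this condition on $y_j$. We query that entry, compute the text symbol, and uncompute the query. ◁

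By Theorems 8.2 and 8.3, the number of queries to the text is
$$\Omega\big(|\Lambda|^{2/3}\cdot u^{(g+r-1)/2}\big)=\Omega\big(u^{\frac{2(g-1)}3+\frac{d-g-1}2}\big)=\Omega\big(u^{\frac d2+\frac{g-7}6}\big).$$
Since $N=(3u)^d$ and $g\ge(d-1)/3$, this is $\Omega\big(N^{\frac12+\frac{d-22}{18d}}\big)$. ∎
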